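\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[a4paper, total={6in,9in}]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathcal B}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}

\title{\sc Instantaneous Blow-up in the Korteweg-de Vries Equation with Multiplicative Space-Time White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Korteweg-de Vries (KdV) equation on the line with linear multiplicative space-time white noise has no nonzero solution. This holds for every noise strength and on every random time interval. The solution is only required to be weakly continuous in $L^2_{\mathrm{loc}}$, with no condition on its growth or its moments. As a consequence, a soliton driven by translation-invariant colored noise has no white noise limit: every weighted Sobolev norm of positive order diverges in arbitrarily short time. The linear equation is well-posed and the deterministic equation has global solutions, so the blow-up requires both the noise and the nonlinearity.
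\end{abstract}

\section{Introduction}

The subject of this paper is the It\^o equation
\begin{align}\label{eqn:skdv}
\d u=-(\partial_x^3u+2u\partial_xu)\ \d t+\sigma u\ \d W_t
\end{align}
for a real-valued process $u$ on $\R^+\times\R$. Here $\sigma>0$, and $W$ is a cylindrical Wiener process on $L^2(\R)$, so that the noise is white in both space and time. For $\sigma=0$, the equation supports the solitons $\phi_c(x-ct)$, where
\[\phi_c(x)=\tfrac{3c}{2}\sech^2(\sqrt c\,x/2),\quad c>0.\]
We show that for $\sigma>0$ neither these nor any other nonzero initial data can be continued for a positive time.

\paragraph{Colored noise}
The rigorous theory of \eqref{eqn:skdv} has so far concerned the regularized problem
\begin{align}\label{eqn:colored}
\d u=-(\partial_x^3u+2u\partial_xu)\ \d t+\sigma u\ \d W^Q_t,
\end{align}
whose covariance $Q$ is the convolution with a regular kernel $q$. De Bouard and Debussche constructed global solutions in $H^1$ \cite{dBD07}; see \cite{ChenGu} for recent work on well-posedness. They also proved that solitons persist for times small compared to $\sigma^{-2}$ \cite{dBD09}. Westdorp and Hupkes \cite{WH2} obtained stability under large amplitude changes caused by additional forcing, and justified a closed SDE for the amplitude. They work in the spaces of Pego and Weinstein \cite{PW}, with norms
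\[\|f\|_{H^s_w}=\|e^{wx}f\|_{H^s},\quad w>0.\]
Holmer and Zhang \cite{HZ} have since justified a closed SDE for speed and position on all time scales $o(\sigma^{-2})$. These results rely on the energy $\|u\|_{L^2}^2$, whose mean grows at the rate $\sigma^2q(0)$. They give no information as $q$ approaches a Dirac mass.

\paragraph{White noise}
The limit \eqref{eqn:skdv} is one of the three model problems in the formal and numerical study \cite{WH1}. There are good reasons to expect that it is well-posed. The noise is subcritical for the KdV scaling, and all terms make sense for $u\in L^2_{\mathrm{loc}}$. The equation can be solved with \textit{additive} white noise, both localized on the line \cite{dBDT} and on the circle \cite{Oh}, and with white noise as initial data \cite{KMV}. Moreover, the Airy flow is parabolic on weighted spaces, where its symbol has modulus $e^{(w^3-3w\xi^2)t}$. This gives
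\[\big\|h\mapsto e^{-t\partial_x^3}(uh)\big\|_{\mathrm{HS}(L^2,H^s_w)}\leq Ct^{-(1+2s)/4}\|u\|_{H^0_w},\quad 0<t\leq1.\]
The usual fixed point argument \cite{DZ} therefore solves the linear part of \eqref{eqn:skdv} globally in $H^s_w$ for $0\leq s<\frac12$, as it does for the stochastic heat equation.

\paragraph{Main results}
The nonlinear problem behaves differently. We use the distributional notion of solution described in setting \textbf{S1} of Section~\ref{sec:setup}. It allows any probability space, any random lifetime $\tau$ and any behavior as $|x|\to\infty$.

\begin{theorem}[See Section~\ref{sec:main}]\label{thm:main}
Let $\sigma>0$, and let $u$ solve \eqref{eqn:skdv} on $[0,\tau]$ in the sense of \textbf{S1}. Then, almost surely on $\{\tau>0\}$, we have $u(t)=0$ for all $t\in[0,\tau]$. In particular, $u(0)=\phi_c$ forces $\tau=0$ almost surely.
\end{theorem}

Our second result shows how this affects the well-posed equation \eqref{eqn:colored}. It applies, for instance, to the kernels $q_j=jq(j\,\cdot)$, where $q$ is a Gaussian of unit mass.

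\begin{theorem}[See Section~\ref{sec:limit}]\label{thm:limit}
Fix $\sigma>0$ and a nonzero $u_0\in H^1$. Suppose that the covariances $Q_j$ converge strongly to the identity on $L^2$. Let $u_j$ be solutions to \eqref{eqn:colored} with $Q=Q_j$, with $u_j(0)=u_0$ and with continuous paths in $H^1$. For every $T>0$, $s\in(0,1]$ and smooth weight $\omega:\R\to(0,\infty)$, we have
\[\sup_{0\leq t\leq T}\|\omega u_j(t)\|_{H^s}\to\infty\quad\text{in probability}.\]
\end{theorem}

Taking $\omega=e^{wx}$, we see that a stability theorem as in \cite{WH2} cannot hold uniformly in the correlation length of the noise. This remains so for arbitrarily small $\sigma$ and $T$, and in the range $0<s<\frac12$ where the linear equation is well-posed.

Instantaneous blow-up is known for stochastic heat equations whose reaction term is explosive by itself \cite{FKN}. Here the deterministic flow is global and conservative, the noise is linear, and there is no comparison principle.

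\paragraph{Approach}
The mechanism is as follows. Radiation with wave number of order $\kappa$ moves to the left with speed of order $\kappa^2$. White noise feeds these wave numbers at a rate $\sigma^2\kappa$ times the local energy. The energy density should therefore double whenever we move a distance of order $\kappa/\sigma^2$ to the left. The linear equation tolerates such growth. In the nonlinear equation, however, $u^2$ is the flux of $u$. Pokhozhaev's test function method \cite{Pok} then limits the time-averaged energy in $[-R,R]$ to $O(R^3)$.

These two facts do not conflict immediately. An energy $R^3$ is exactly enough for a soliton with $\kappa\sim R$, whose doubling length is of order $R$. We must therefore follow wave numbers $\kappa\ll R$ through structures that are much larger than the radiation itself. Our tool is the Weyl function of the Lax operator, which is the Gardner transform of $u$ \cite{MGK}. Its use at low regularity goes back to \cite{BK,KV}. Spectral quantities were used for random perturbations of KdV in \cite{Garnier,HZ}.

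We show that the energy in $[-R,R]$ is both at least $cR^3$ and $o(R^3)$. The lower bound uses a real spectral parameter. The upper bound uses a complex one, for which the It\^o correction has the right sign only if the diagonal Green's function lies in a certain sector. This is true for reflectionless potentials. We show that it is true for $u$ at most times, since the reflection coefficients at different energies travel at different speeds. This step is inspired by the work of Kotani \cite{Kotani} and Remling \cite{Remling} on spatial shifts.

\paragraph{Challenges}
Our argument gives no rate in Theorem~\ref{thm:limit}. It therefore does not say how small the correlation length must be, or how large the domain, before the effect is visible in simulations such as those of \cite{WH1}. We also do not address renormalized equations, or solutions that are not locally square integrable.

\paragraph{Outline}
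Section~\ref{sec:setup} introduces the setting and the spectral tools. We prove the cubic energy bound in Section~\ref{sec:global}, and pass from time-averaged to uniform bounds in Section~\ref{sec:local}. Section~\ref{sec:small} treats the amplification at small energy. The sector property is established in Section~\ref{sec:transport} and applied to large energies in Section~\ref{sec:large}. The two theorems are proved in Sections~\ref{sec:main} and~\ref{sec:limit}.

\section{Preliminaries}\label{sec:setup}

\paragraph{Stochastic set-up}
Solutions are understood in the following sense.
\begin{itemize}
\item[\textbf{S1}]\textit{The process $W$ is a cylindrical Wiener process on $L^2(\R)$ and $\tau$ is a bounded stopping time, with respect to a complete right-continuous filtration $(\mathcal F_t)$. The process $u(t\wedge\tau)$ is adapted, and its paths are weakly continuous in $L^2(-R,R)$ for every $R$. For each $\varphi\in C_c^\infty(\R)$, almost surely for all $t\leq\tau$,
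\[\langle u(t),\varphi\rangle=\langle u(0),\varphi\rangle+\int_0^t\big(\langle u,\varphi'''\rangle+\langle u^2,\varphi'\rangle\big)\d t'+\sigma\int_0^t\langle u\varphi,\d W_{t'}\rangle.\]}
\end{itemize}
Such paths are bounded in $L^2_{\mathrm{loc}}$ and continuous in $H^{-1}_{\mathrm{loc}}$. We work with $V=-u/3$, which satisfies
\begin{align}\label{eqn:V}
\d V=\big(-V'''+3(V^2)'\big)\d t+\sigma V\d W_t.
\end{align}
Primes denote $x$-derivatives, $\|\cdot\|$ is the norm of $L^2(\R)$, and $\langle\cdot,\cdot\rangle$ is bilinear. The constants $C,c>0$ are absolute unless we say otherwise. All stopping times are tacitly capped by $\tau$. The \textit{energy} of a space-time rectangle $D$ is
\[\B(D)=\iint_DV^2\,\d x\,\d t,\]
with $\B(D)=\infty$ if $D$ contains times after $\tau$.

For $\kappa>0$, the process $\kappa^{-2}V(\kappa^{-3}t,\kappa^{-1}x)$ solves \eqref{eqn:V} with noise strength $\sigma/\kappa$. We call this \textit{rescaling by $\kappa$}. It preserves the energy of corresponding rectangles, and turns the norm
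\[[p]_\kappa^2=\frac1\kappa\int_\R\frac{|\hat p(\xi)|^2}{\xi^2+4\kappa^2}\,\d\xi\]
into $[\,\cdot\,]_1^2$.

We fix a smooth even function $\chi$, supported in $[-1,1]$, equal to one on $[-\frac12,\frac12]$ and nonincreasing on $\R^+$. We write $\chi_L=\chi(\cdot/L)$ and $\Phi(x)=\int_{-\infty}^x\chi^4/\int_\R\chi^4$. Recall also that a continuous local martingale $M$ starting at zero satisfies
\begin{align}\label{eqn:exp}
\P\big[M_t\geq\tfrac\nu2\langle M\rangle_t+y\text{ for some }t\big]\leq e^{-\nu y},\quad\nu,y>0.
\end{align}

\paragraph{Spectral tools}
A \textit{potential} is a real, compactly supported function $p\in L^2$. For $\Re\zeta>0$ and $z=-\zeta^2$, let $\psi$ be the solution to $-\psi''+p\psi=z\psi$ that equals $e^{-\zeta x}$ for large $x$. When $\psi$ has no zeros, we set $m=\psi'/\psi$ and $r=m+\zeta$, so that
\begin{align}\label{eqn:riccati}
p=m'+m^2+z=r'-2\zeta r+r^2.
\end{align}
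For $x<y$, we further write
\[\Psi(x,y)=\frac{\psi(y)^2}{\psi(x)^2},\qquad G(x,y)=\int_x^y\Psi(s,y)\,\d s,\qquad g(y)=G(-\infty,y).\]
The function $g$ is the diagonal of the kernel of $(-\partial_x^2+p-z)^{-1}$. If $z=\lambda+i\eta$ with $\eta>0$, then $\Im(\psi'\bar\psi)=\eta\int_x^\infty|\psi|^2$. In this case $\psi$ has no zeros, $\Im g>0$, and we define
\[\gamma=\Im m>0,\qquad n=\frac{\eta}{2\gamma}=\frac{|\psi(x)|^2}{2\int_x^\infty|\psi|^2}.\]
The next three lemmas concern small, bounded and arbitrary potentials.

\begin{lemma}[See Appendix~\ref{app}]\label{lem:small}
There exists $\delta_1>0$ such that the following holds. If $\kappa=\Re\zeta\geq|\zeta|/2$ and $[p]_\kappa\leq\delta_1$, then $\psi$ has no zeros, $|2\zeta g-1|\leq\frac14$, and
\begin{align}
\|r\|^2&\leq C\kappa[p]_\kappa^2,&|\Psi(x,y)-e^{-2\zeta(y-x)}|&\leq C[p]_\kappa e^{-\kappa(y-x)},\label{eqn:small1}\\
|r(x)|&\leq C\int_x^\infty e^{-\kappa(y-x)}|p(y)|\,\d y,&\|r'\|+\kappa\|r\|+\|r^2\|&\leq C\|p\|.\label{eqn:small2}
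\end{align}
\end{lemma}

\begin{lemma}[See Appendix~\ref{app}]\label{lem:bounded}
Let $\|p\|_{H^{-1}}\leq A$, $|z|\leq A$ and $\eta>0$. With constants that depend only on $A$, we have
\[c\eta^2\leq n\leq C,\qquad|g|\geq c\eta,\qquad|\Psi(x,y)|\leq C\eta^{-2}e^{-c\eta^2(y-x)}.\]
\end{lemma}

\begin{lemma}[See Appendix~\ref{app}]\label{lem:universal}
At $z=z_0:=e^{i\pi/6}$, every potential satisfies
\[\|r\|\leq C\|p\|\quad\text{and}\quad\big|\{x:|g(x)|<\tfrac14\}\big|\leq C\|p\|^2.\]
\end{lemma}

\paragraph{It\^o formulas}
For the deterministic flow, $r^2$ and $n$ are conserved densities. Their fluxes involve
\[\mathcal J=3r'^2+3r^4-8\zeta r^3,\qquad\mathcal N=12\lambda n-6pn+8n^3-6(n^2)'+2n''.\]
For a test function $\varphi$, the noise enters through
\[Y_\varphi(y)=\int_{-\infty}^y(2\zeta\varphi+\varphi')(x)\Psi(x,y)G(x,y)\,\d x,\qquad Z_\varphi(y)=-2\int_{-\infty}^y\varphi(x)r(x)\Psi(x,y)\,\d x.\]

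\begin{proposition}[See Appendix~\ref{app}]\label{prop:ito}
Assume \textbf{S1} with $\sigma\leq1$. Let $p=\vartheta V$, where $\vartheta\in C_c^\infty(\R;[0,1])$ equals one within distance $d$ of an interval $X$. Let $S_1\leq S_2$ be stopping times with $\int_{S_1}^{S_2}\|p\|^2\d t\leq B$. Suppose that one of the following holds between these times:
\begin{itemize}
\item[(a)] $\zeta=1$ and $[p]_1\leq\delta_1$;
\item[(b)] $\eta>0$, $|z|\leq A$ and $\|p\|_{H^{-1}}\leq A$.
\end{itemize}
Let $\varphi(t,x)$ be smooth, real, $\mathcal F_{S_1}$-measurable and zero for $x\notin X$. If $d$ is large, and $B$, $|X|$, $S_2-S_1$ and $\|\varphi\|_{C^4}$ are at most $d^{100}$, then on $[S_1,S_2]$ we have
\begin{align}\label{eqn:ito}
\d\int\varphi r^2\,\d x=\int\big[(\varphi_t+\varphi''')r^2-\varphi'\mathcal J+\sigma^2p^2Y_\varphi\big]\d x\,\d t+\sigma\langle pZ_\varphi,\d W_t\rangle+\d\mathcal R,
\end{align}
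where $\E\sup_t|\mathcal R|\leq Ce^{-cd}$. In case (b), we also have
\begin{align}\label{eqn:iton}
\E\sup_{S_1\leq t\leq S_2}\Big\|n(t)-n(S_1)-\int_{S_1}^t\partial_x\mathcal N\,\d t'\Big\|_{H^{-3}(X)}\leq C\big(\sigma\sqrt B+\sigma^2B+e^{-cd}\big).
\end{align}
The constants in case (b) depend on $A$ and $\eta$.
\end{proposition}

In both cases $\Psi$ decays exponentially. Since $\partial_xG=-\Psi$ and $-2r\Psi=(\partial_x-2\zeta)\Psi$, we find
\begin{align}\label{eqn:YZ}
Y_\varphi=\zeta\varphi g^2+O(\|\varphi'\|_\infty),\qquad Z_\varphi=\varphi(1-2\zeta g)+O(\|\varphi'\|_\infty).
\end{align}
In case (a), Lemma~\ref{lem:small} also gives
\begin{align}\label{eqn:YZsmall}
|Y_\varphi|\leq C\|\varphi\|_{W^{1,\infty}},\qquad|Z_\varphi|\leq C\|\varphi\|_\infty[p]_1,\qquad\int\big(r^2+|\mathcal J|\big)\d x\leq C\|p\|^2.
\end{align}

\section{Global energy control}\label{sec:global}
In this section we show that the nonlinearity restricts the growth of every solution. The second estimate below allows us to deduce a bound on a whole time interval from information at just two times.

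\begin{proposition}\label{prop:global}
Assume \textbf{S1} with $\sigma=1$, and let $I_*\subset(0,T)$ be a compact interval. There exist a constant $C_*=C_*(I_*,T)$ and an almost surely finite random variable $R_*$ such that, on $\{\tau\geq T\}$, all dyadic $R\geq R_*$ and all $s<t$ in $I_*$ satisfy
\begin{align}
\B\big(I_*\times[-R,R]\big)&\leq C_*R^3,\label{eqn:cubic}\\
\B\big([s,t]\times[-\tfrac R2,\tfrac R2]\big)&\leq C_*R\big(\|V(s)\|_{L^1(-R,R)}+\|V(t)\|_{L^1(-R,R)}\big)+C_*R^{11/4}.\label{eqn:twotimes}
\end{align}
\end{proposition}
\begin{proof}
Constants in this proof may depend on $I_*$ and $T$. For $R\geq2$, the function $\varphi=\Phi(\cdot/R)-\Phi$ is supported in $[-R,R]$ and satisfies $|\varphi|\leq1$ and $\varphi^2\leq C\Phi'(\cdot/R)$. Put $P=\langle V,\varphi\rangle$ and $E_R=\int\Phi'(x/R)V^2\d x$. Using $|\Phi'''|^2\leq C\Phi'$, we obtain from \eqref{eqn:V} that
\begin{align}\label{eqn:P}
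\d P=\big[-3R^{-1}E_R+3E_1+O(E_R^{1/2})\big]\d t+\d M,\qquad\d\langle M\rangle\leq CE_R\,\d t,\qquad P^2\leq CRE_R.
\end{align}
Pick $\theta\in C_c^\infty((0,T);[0,1])$ equal to one on $I_*$, and write $E=\int\theta^2E_R\,\d t$. Integrating \eqref{eqn:P} against $\theta^2$ gives
\[3R^{-1}E\leq C\sqrt{RE}+3\int_0^TE_1\,\d t+\int_0^T\theta^2\,\d M.\]
The middle term is finite and does not depend on $R$. By \eqref{eqn:exp}, the last term is at most $R^{-1}E+R^2$ outside an event of probability $e^{-cR}$. The Borel-Cantelli lemma shows that $E\leq CR^3$ for all large dyadic $R$. Applying this at $2R$ yields \eqref{eqn:cubic}.

It follows that $\langle M\rangle$ increases by at most $CR^3$ on $I_*$. We apply \eqref{eqn:exp} to $\pm M$, restarted at $\min I_*$, with $\nu=R^{-3/2}$ and $y=R^{7/4}$. The oscillation of $M$ on $I_*$ is then at most $CR^{7/4}$ for all large dyadic $R$. Integrating \eqref{eqn:P} over $[s,t]$ gives \eqref{eqn:twotimes}.
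\end{proof}

\section{Local norm control}\label{sec:local}
Proposition~\ref{prop:ito} requires a bound at all times, whereas \eqref{eqn:cubic} is an average. Here we close this gap. From now until the end of Section~\ref{sec:large}, we shift time so that the solution is given from time $-L$ on, and write
\[D_L=[-L,L]^2,\qquad\B_L=\B(D_L),\qquad N=\sigma^2L.\]
Thus $N$ counts the doubling lengths in $D_L$ at unit wave number. A parameter $a$ will bound the mean energy. We impose the following condition.
\begin{itemize}
\item[\textbf{C1}]\textit{We have $\sigma\leq1$, $N\geq1$ and $a\geq e^{-\sqrt L}$, and $L$ exceeds a large absolute constant.}
\end{itemize}

\begin{proposition}\label{prop:local}
Assume \textbf{S1} and \textbf{C1}. Let $\kappa,K\geq1$ be such that $\alpha:=KNa/\kappa\leq\delta_1^2/64$. Then
\[\P\Big[\B_L\leq aL,\ \sup_{|t|\leq L/2}[\chi_{L/2}V(t)]_\kappa^2>\alpha\Big]\leq CK^{-1/2}.\]
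\end{proposition}
\begin{proof}
Put $\kappa_j=4^j\kappa$ and $L_j=(1-2^{-j-1})L$. Let $\vartheta_0=\chi_{L/2}$. For $j\geq1$, let $\vartheta_j$ be a cut-off that is supported in $[-L_j,L_j]$, equals one for $|x|\leq L_{j-1}+2^{-j-2}L$, and has $|\vartheta_j'|\leq C2^j/L$. Consider the events
\[\mathcal E_j=\Big\{\B_L\leq aL,\ \sup_{|t|\leq L_j}[\vartheta_jV(t)]^2_{\kappa_j}\leq\alpha\Big\}.\]
We have $[p]_\kappa^2\leq\kappa^{-3}\|p\|^2$, and the paths are bounded in $L^2(-L,L)$. Every outcome with $\B_L\leq aL$ therefore lies in $\mathcal E_j$ for large $j$. It suffices to prove
\begin{align}\label{eqn:descent}
\P[\mathcal E_{j+1}\setminus\mathcal E_j]\leq C(2^jK)^{-1/2}.
\end{align}

Let $p=\vartheta_{j+1}V$. We start at time $-L_{j+1}$, and stop at time $L_j$, or earlier if $[p]^2_{\kappa_j}$ exceeds $64\alpha$ or $\int\|p\|^2\d t$ exceeds $aL$. On $\mathcal E_{j+1}$ we do not stop early, because $[p]_{\kappa_j}^2\leq64[p]^2_{\kappa_{j+1}}$. Let $\varphi$ be a cut-off that equals one on $D_{L_j}$ and is supported in $D_{L_j+2^{-j-4}L}$.

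We rescale by $\kappa_j$ and apply \eqref{eqn:ito} with $d=2^{j-4}\kappa L$. The derivatives of $\varphi$ are now $O(1/d)$, and the squared noise strength is at most $N/d$. By \eqref{eqn:YZsmall}, the total drift is at most
\[CNaL/d\leq C\alpha/(2^jK),\]
and the quadratic variation is at most $C\alpha^2/(2^jK)$. The remainder is negligible by \textbf{C1}. Doob's inequality gives
\[\E\sup_t\int\varphi r^2\,\d x\leq C\alpha(2^jK)^{-1/2}.\]
In the rescaled variables, \eqref{eqn:riccati} yields $\vartheta_jV=(\vartheta_jr)'-\vartheta_j'r-2\vartheta_jr+\vartheta_jr^2$. As $L^1\subset H^{-1}$ and $\|r\|\leq C$, we obtain $[\vartheta_jV]_1^2\leq C\int\varphi r^2\d x$ at the times that occur in $\mathcal E_j$. Markov's inequality now gives \eqref{eqn:descent}.
\end{proof}

\section{Amplification at small energy}\label{sec:small}
We express amplification in contrapositive form. If a box spans many doubling lengths and has small energy, then the energy near its center must be far smaller.

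\begin{proposition}\label{prop:small}
For each $k\in\mathbb N$ there exist $N_k$ and a dyadic $\theta\in(0,1)$ with the following property. Under \textbf{S1}, if $N\geq N_k$ and $L\geq N^{50}$, then
\[\P\big[\B_L\leq N^{-50}L,\ \B_{\theta L}>N^{-k}L\big]\leq N^{-1/3}.\]
\end{proposition}

We gain one factor $N$ at a time, under the following condition.
\begin{itemize}
\item[\textbf{C2}]\textit{The number $N$ exceeds a large absolute constant, $L\geq N^{50}$ and $e^{-\sqrt L}\leq a\leq N^{-50}$.}
\end{itemize}
This implies \textbf{C1}, as well as $L^{-1}\leq\sigma^2\leq N^{-49}$. We take
\[\zeta=1,\qquad\alpha=N^2a,\qquad p=\chi_{L/2}V,\qquad\varphi=\chi_{L/8}(t)\chi_{L/8}(x).\]
Let $S$ be the first time $t\geq-L/2$ at which $[p]_1^2$ exceeds $\alpha$ or $\B([-L/2,t]\times[-L,L])$ exceeds $aL$, capped by $L/2$. Consider the martingale
\[M_t=\sigma\int_{-L/2}^{t\wedge S}\langle pZ_\varphi,\d W\rangle.\]
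If $p$ stayed concentrated near a point, $M$ would be as large as the It\^o correction in \eqref{eqn:ito} and could cancel it. We exclude this by combining Kato's local smoothing argument \cite{Kato} with the Strichartz estimate \cite{KPV}
\begin{align}\label{eqn:strichartz}
\|e^{-t\partial_x^3}f\|_{L^6_tL^\infty_x}\leq C\|f\|.
\end{align}

\begin{lemma}\label{lem:martingale}
Assuming \textbf{S1} and \textbf{C2}, we have $\E M_{L/2}^2\leq Ca^2/N$.
\end{lemma}
\begin{proof}
Let $v=2(4-\partial_x^2)^{-1}p$, so that $\|v\|_{H^1}^2\leq C\alpha$ before time $S$. By \eqref{eqn:riccati} and \eqref{eqn:small1}, we have $\|r-(\partial_x-2)^{-1}p\|\leq C\alpha$ and hence
\[Z_\varphi=\varphi v+O(\alpha+\sqrt\alpha/L).\]
The error contributes at most $CNa(\alpha^2+\alpha L^{-2})\leq Ca^2/N$ to $\E M^2_{L/2}$. It remains to show that
\begin{align}\label{eqn:goal}
\E\int_{-L/2}^S\int\varphi p^2v^2\,\d x\,\d t\leq CLa^2N^{-2}.
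\end{align}

Put $h=N^{18}$ and $t_0=-L/2$. Let $t_{i+1}$ be the first time $t$ at which $t-t_i=h$ or $\B([t_i,t]\times[-L,L])=ah$, capped by $S$. At most $3L/h$ steps are needed to reach $S$. On the step $[t_i,t_{i+1}]$, we compare $v$ with the Airy solution $v_i$ whose value at $t_i$ is $v(t_i)$, mollified at scale $1/L$.

The process $p$ solves the Airy equation with noise $\sigma p\,\d W$ and a forcing term. This term is bounded in $H^{-2}$ by $C\|V\|_{L^2(-L,L)}^2+CL^{-1}\|V\|_{L^2(-L,L)}$. Duhamel's formula and Doob's inequality give
\[\E\sup_{[t_i,t_{i+1}]}\|v-v_i\|\leq C\big(\sqrt\alpha/L+ah+h\sqrt a/L+\sigma\sqrt{ah}\big)\leq C\sqrt a\,N^{-6}.\]
Since $\|v-v_i\|_\infty^2\leq C\sqrt\alpha\,\|v-v_i\|$, we find
\begin{align}\label{eqn:step1}
\E\int_{t_i}^{t_{i+1}}\int p^2(v-v_i)^2\,\d x\,\d t\leq Cha^2N^{-5}.
\end{align}

Next, let $U=\int_{-\infty}^xv_i^2$. This function satisfies $U_t+U'''=3v_i'^2$ and $\|U\|_{W^{1,\infty}}\leq C\alpha$. Consequently,
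\[|(\varphi U)_t+(\varphi U)'''|\leq C\|v_i\|^2_{W^{1,\infty}}+C\alpha/L,\qquad(\varphi U)'=\varphi v_i^2+O(\alpha/L).\]
We apply \eqref{eqn:ito} on $[t_i,t_{i+1}]$ with the test function $\varphi U$ and take expectations. By \eqref{eqn:riccati}, we have $\mathcal J\geq\frac13p^2-12r^2$. Together with $\|r\|^2\leq C\alpha$ and \eqref{eqn:YZsmall}, this yields
\[\E\int_{t_i}^{t_{i+1}}\int\varphi p^2v_i^2\,\d x\,\d t\leq C\alpha^2+C\alpha\,\E\int_{t_i}^{t_{i+1}}\|v_i\|_{W^{1,\infty}}^2\d t+C(L^{-1}+\sigma^2)\alpha ah+Ce^{-cL}.\]
By \eqref{eqn:strichartz}, the time integral on the right is at most $C\alpha h^{2/3}$. The right-hand side is therefore at most $Cha^2N^{-2}$. Adding \eqref{eqn:step1} and summing over the steps gives \eqref{eqn:goal}.
\end{proof}

\begin{lemma}\label{lem:onestep}
Assuming \textbf{S1} and \textbf{C2}, we have
\[\P\big[\B_L\leq aL,\ \B_{L/16}>CaL/N\big]\leq CN^{-1/2}.\]
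\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:local} with $\kappa=1$ and $K=N$. Outside an event of probability $CN^{-1/2}$, the bound $\B_L\leq aL$ implies $S=L/2$. In that case we integrate \eqref{eqn:ito} over $[-L/2,L/2]$, and the boundary terms vanish. By \eqref{eqn:YZ}, we have $Y_\varphi\geq\frac18\varphi-C/L$. Hence \eqref{eqn:YZsmall} gives
\[\tfrac18\sigma^2\B_{L/16}\leq Ca+|M_{L/2}|+\sup|\mathcal R|.\]
By Lemma~\ref{lem:martingale}, the last two terms are at most $a$ outside an event of probability $C/N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Put $L_i=16^{-i}L$ and $a_i=N^{-50-i/2}$ for $0\leq i\leq2k$. For large $N$, each pair $(L_i,a_i)$ satisfies \textbf{C2}, and $Ca_iL_i/(\sigma^2L_i)\leq a_{i+1}L_{i+1}$. We apply Lemma~\ref{lem:onestep} $2k$ times and take $\theta=16^{-2k}$.
\end{proof}

\section{Transport of radiation}\label{sec:transport}
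For large potentials we use \eqref{eqn:ito} at $z_0=e^{i\pi/6}$, where $\arg\zeta=-5\pi/12$. We say that the \textit{sector condition} holds at $x$ if
\begin{align}\label{eqn:sector}
|\arg g(x;z_0)-\tfrac\pi2|\leq\tfrac\pi8.
\end{align}
It implies $\arg(\zeta g^2)\in[\frac\pi3,\frac{5\pi}6]$, and thus $\Im(\zeta g^2)\geq\frac12|g|^2$. The following deterministic result shows that \eqref{eqn:sector} holds at most times, provided that $n$ nearly obeys its conservation law.

We fix a compact interval $J\subset(0,\infty)$ whose complement has harmonic measure less than $\frac15$ in the upper half-plane, as seen from $z_0$. This is possible because the negative half-line has harmonic measure $\frac16$.

\begin{proposition}\label{prop:sector}
For all $A,\varepsilon>0$ there exist $\eta,h,\delta>0$ with the following property. Let $p(t)$, $0\leq t\leq h$, be a weakly continuous family of potentials with
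\[\sup_t\|p(t)\|_{H^{-1}}\leq A,\qquad\int_0^h\|p(t)\|^2\d t\leq Ah.\]
Suppose that, on an interval $X$ and with $z=\lambda+i\eta$,
\begin{align}\label{eqn:defect}
\int_J\sup_{0\leq t\leq h}\Big\|n(t)-n(0)-\int_0^t\partial_x\mathcal N\,\d t'\Big\|_{H^{-3}(X)}\d\lambda\leq\delta.
\end{align}
Then, outside a set of times of measure at most $\varepsilon h$, condition \eqref{eqn:sector} holds at every $x\in X$ whose distance to $\partial X$ is at least $Ch$.
\end{proposition}

For $\lambda\in J$ and $0<\eta\leq1$, write $\lambda+i\eta=k^2$, where $k=k_1+ik_2=i\zeta$. Then $k_1$ is comparable to one and $k_2$ is comparable to $\eta$. For $p=0$, we have $\gamma=k_1$ and $n=k_2$. We measure the radiation at energy $\lambda$ by the nonnegative density
\begin{align}\label{eqn:e}
\mathrm e=\frac{(n-k_2)^2}{n}=(n-k_2)+\frac{k_2}{k_1}(\gamma-k_1).
\end{align}
We will use the theorem of Deift and Killip \cite{DK}: for real $p\in L^2(0,\infty)$, the Weyl function satisfies $\Im m(0;\lambda+i0)>0$ for almost every $\lambda>0$.

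\begin{lemma}\label{lem:density}
Let $\|p\|_{H^{-1}}\leq A$ and put $\Theta=\int_J\|n-k_2\|^2\d\lambda$.
\begin{itemize}
\item[(i)] We have $\int_J\int_\R\mathrm e\,\d x\,\d\lambda+\Theta\leq C_A$, uniformly in $\eta$.
\item[(ii)] As $\eta\to0$, we have $\Theta\to0$, uniformly for $p$ in bounded subsets of $L^2$.
\item[(iii)] Each $\varphi\in C_c^\infty(\R)$ satisfies $|\langle\varphi,n-k_2-\mathrm e\rangle|\leq C\eta\big(\|\varphi\|\|p\|+\|\varphi'\|_{L^1}\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Since $z$ is not an eigenvalue, $r$ decays exponentially at $-\infty$, locally uniformly in $\Im z>0$. The imaginary part of \eqref{eqn:riccati} reads $n=-\Re m-\frac12(\log\gamma)'$. With \eqref{eqn:e} and \eqref{eqn:riccati}, this gives
\[k_1\int\mathrm e\,\d x=\Im\Big(\zeta\int r\,\d x\Big)=\frac12\Im\int r^2\,\d x.\]
This identity holds throughout the upper half-plane, where it defines a nonnegative harmonic function. Lemma~\ref{lem:small} bounds this function at $z=2i\kappa^2$, for $\kappa\geq1$ large in terms of $A$. The Poisson inequality in $\{\Im z>\eta\}$ then bounds its integral over $J+i\eta$. The bound on $\Theta$ follows from $(n-k_2)^2=n\mathrm e$ and Lemma~\ref{lem:bounded}.

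(ii) We first claim that $\int_Jn(x)\,\d\lambda\to0$, uniformly in $x$ and in $\|p\|\leq A'$. We may take $x=0$. Extend the definition of $n(0)$ to the weakly compact ball of radius $A'$ in $L^2(0,\infty)$, taking $\psi$ to be the square integrable solution. Lemma~\ref{lem:bounded} still bounds $n$.

The functional $n(0)$ is weakly continuous. Indeed, along a weakly convergent sequence, the solutions normalized in $L^2(0,\infty)$ have bounded Cauchy data by \eqref{eqn:observe}, and $|\psi(0)|\geq c\eta$. A subsequence thus converges in $C^1_{\mathrm{loc}}$ to a nonzero square integrable solution, which is unique up to a factor. Hence $m(0)$ converges. The Herglotz representation of $m$ shows that $n(0)$ decreases as $\eta\downarrow0$. By \cite{DK}, its limit is zero for almost every $\lambda$. The claim follows from Dini's theorem.

For $\ell\in\mathbb N$, the set $F=\{x:\|p\|_{L^2(x,x+\ell)}>1/\ell\}$ has measure at most $\ell^3\|p\|^2$. If $x\notin F$ and $\eta\leq1/\ell$, then $\int_x^{x+\ell}|p-i\eta|\leq2$. Hence $\lambda|\psi|^2+|\psi'|^2$ varies by a bounded factor on $(x,x+\ell)$. Applying \eqref{eqn:observe} with $p_1=0$ on each unit subinterval, we obtain $n(x)\leq C/\ell$. Therefore
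\[\Theta\leq\frac C\ell\int_J\int_\R\mathrm e\,\d x\,\d\lambda+C_A\int_F\int_J(n+\eta^2)\,\d\lambda\,\d x.\]
Let first $\eta\to0$ and then $\ell\to\infty$.

(iii) We divide $m'=p-(m+ik)(m-ik)$ by $m+ik$ and take imaginary parts, to find
\[\gamma-k_1=p\,\Im\frac1{m+ik}-\big(\arg(m+ik)\big)'.\]
Since $\Im(m+ik)\geq k_1$, the bound follows from \eqref{eqn:e}.
\end{proof}

\begin{lemma}\label{lem:failure}
There exists $c_0>0$ such that the following holds for all small $\eta$ and all potentials. If \eqref{eqn:sector} fails at $x$, then the inequality
\[\int_{x-\eta^{-5/4}}^x\mathrm e\,\d y\geq c_0\]
holds on a set of $\lambda\in J$ of measure at least $c_0$.
\end{lemma}
\begin{proof}
The function $\arg g(x;z)-\frac\pi2$ is harmonic in $z$ and bounded by $\frac\pi2$. By Poisson's formula and the choice of $J$,
\[\frac\pi8\leq\frac\pi{10}+C\int_J\big|\arg g(x;\lambda+i\eta)-\tfrac\pi2\big|\,\d\lambda.\]
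Put $\rho=1+2i\gamma g$, so that $g=i(1-\rho)/(2\gamma)$. It follows that $|\rho(x)|\geq c$ on a set of $\lambda\in J$ of measure at least $c$.

From $g'=1+2mg$ and \eqref{eqn:riccati}, we compute
\[\rho'=(2i\gamma-2n)\rho+2n.\]
Integrating from $-\infty$ shows that $|\rho|\leq1$. For $p=0$, we have $\rho=\rho_0:=ik_2/k$. The difference $\rho-\rho_0$ solves the same linear equation, with $2n$ replaced by the source
\[2i\rho_0(\gamma-k_1)+2(1-\rho_0)(n-k_2).\]
By \eqref{eqn:e}, this source is at most $2\mathrm e+6\sqrt{n\mathrm e}$ in modulus. Let $E$ denote the integral in the statement. Since $n+\mathrm e\geq k_2/2$, the integral of $n$ over the same interval is at least $c\eta^{-1/4}-E$. We now use variation of constants, the Cauchy-Schwarz inequality and $\int_{-\infty}^xn(y)\exp(-4\int_y^xn)\,\d y=\frac14$. This gives
\[|\rho(x)|\leq C\eta+2\exp(2E-c\eta^{-1/4})+C(E+\sqrt E).\]
For small $\eta$, the bound $|\rho(x)|\geq c$ thus forces a lower bound on $E$.
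\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sector}]
Pick an integer $K>4C_A/c_0^2$, with $C_A$ from Lemma~\ref{lem:density}(i). Pick $\beta\in(0,1)$ with $2\beta K^2/\varepsilon\leq c_0/2$. Put $h=\eta^{-3/2}$. We will take $\eta$ small, and then $\delta$ small.

Suppose that the conclusion fails. The exceptional times with $\|p(t)\|^2\leq2A/\varepsilon$ have measure greater than $\varepsilon h/2$. We can thus select $t_1<\dots<t_K$ among them, with gaps of at least $\varepsilon h/(4K)$. Let $x_i$ be a point where \eqref{eqn:sector} fails at time $t_i$, and let $J_i\subset J$ be the set from Lemma~\ref{lem:failure}. Define
\[\varphi_i(t,x)=\chi_{\beta h}\big(x-x_i+12\lambda(t-t_i)\big).\]
These functions are supported in $X$ if the constant $C$ in the statement is large enough. For $\lambda\in J_i$ and small $\eta$, we have $\langle\varphi_i,\mathrm e\rangle(t_i)\geq c_0$.

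We claim that
\begin{align}\label{eqn:transport}
\int_J\big|\langle\varphi_i,\mathrm e\rangle(t_i)-\langle\varphi_i,\mathrm e\rangle(t_1)\big|\,\d\lambda\leq c_0^2/4.
\end{align}
In the proof of this claim, constants may depend on $A$ and $\varepsilon$. Since $\int\varphi_i\,\d x$ is constant, Lemma~\ref{lem:density}(iii) allows us to replace $\mathrm e$ by $n$ at a cost $O(\eta^{1/4})$. We then test the conservation law in \eqref{eqn:defect} with $\varphi_i$. The defect contributes at most $C_\eta\delta$. The term $12\lambda n$ in $\mathcal N$ cancels against $\partial_t\varphi_i$. For the other terms, we use $n\leq C$ and
\[\|n\|_{L^2(\operatorname{supp}\varphi_i(t))}\leq\|n-k_2\|+C\eta^{1/4}.\]
Their total contribution to \eqref{eqn:transport} is at most
\[\frac Ch\int_0^h(1+\|p\|)\big(\Theta^{1/2}+\eta^{1/4}\big)\d t\leq C\Big(\frac1h\int_0^h\Theta\,\d t\Big)^{1/2}+C\eta^{1/4}.\]
The times with $\|p\|^2>A'$ occupy a fraction at most $A/A'$ of $[0,h]$. Parts (i) and (ii) of Lemma~\ref{lem:density} therefore show that the right-hand side tends to zero with $\eta$, uniformly in the family $p$. This proves \eqref{eqn:transport}.

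For $i\neq i'$, the supports of $\varphi_i(t_1)$ and $\varphi_{i'}(t_1)$ meet only if
\[|x_i-x_{i'}+12\lambda(t_i-t_{i'})|\leq2\beta h.\]
This confines $\lambda$ to an interval of length at most $2\beta K/\varepsilon$. Removing these intervals from $J_i$ leaves a set $J_i'$ of measure at least $c_0/2$. By \eqref{eqn:transport} and the disjointness of the remaining supports,
\[\frac{Kc_0^2}4\leq\sum_{i=1}^K\int_{J_i'}\langle\varphi_i,\mathrm e\rangle(t_1)\,\d\lambda\leq\int_J\int_\R\mathrm e(t_1)\,\d x\,\d\lambda\leq C_A.\]
This contradicts the choice of $K$.
\end{proof}

\section{Amplification at large energy}\label{sec:large}
If $\B_L\leq aL$, the Cauchy-Schwarz inequality gives $\|V(t)\|_{L^1(-L,L)}^2\leq CaL$ at typical times. The result of this section improves this by a factor $N$ near the center of the box. It is essential that its constants do not depend on $a$.

\begin{proposition}\label{prop:large}
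Fix $a\geq N\geq1$, and assume \textbf{S1} with $\sigma^2=N/L$. Consider the event
\[\mathcal G=\big\{\B_L\leq aL,\ \B\big([-L,L]\times[-L^{1/3},L^{1/3}]\big)\leq1\big\}.\]
As $L\to\infty$ we have, uniformly over all solutions,
\[\P\Big[\mathcal G\cap\Big\{\inf_{|t|\leq L}\|V(t)\|^2_{L^1(-L/32,L/32)}>CaL/N\Big\}\Big]\leq e^{-ca/N}+o(1).\]
\end{proposition}

Let $p=\chi_{L/2}V$ and fix $\varepsilon>0$. We apply Proposition~\ref{prop:local} with $K$ large and then $\kappa$ large. Let $S$ be the first time after $-L/2$ at which $[p]_\kappa$ exceeds $\delta_1$ or $\int\|p\|^2\d t$ exceeds $aL$, capped by $L/2$. The event $\mathcal G'=\mathcal G\cap\{S=L/2\}$ then satisfies $\P[\mathcal G\setminus\mathcal G']\leq\varepsilon$. Before time $S$ we have $\|p\|_{H^{-1}}\leq A$. Both $\kappa$ and $A$ are independent of $L$. All stochastic integrals below are stopped at $S$.

Let $F$ be the set of times $|t|\leq L/16$ at which \eqref{eqn:sector} fails for some $|x|\leq L/16$. We first show that these times carry little energy.

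\begin{lemma}\label{lem:badenergy}
For each $\varepsilon_1>0$ and all large $L$, we have
\[\P\Big[\mathcal G'\cap\Big\{\int_F\int_{|x|\leq L/16}p^2\,\d x\,\d t>4\varepsilon_1L\Big\}\Big]\leq2\varepsilon.\]
\end{lemma}
\begin{proof}
We begin with the high wave numbers. Take $\zeta=\kappa'\geq\kappa$ real. Then $[p]_{\kappa'}^2\leq\delta_1^2\kappa/\kappa'$, and Lemma~\ref{lem:small} gives
\[\|r\|^2\leq C\kappa,\qquad\kappa'\int|r|^3\d x\leq\kappa'\|r\|_\infty\|r\|^2\leq C(\kappa/\kappa')^{1/2}\|p\|^2.\]
Put $\ell=L^{1/3}$. We apply \eqref{eqn:ito}, rescaled by $\kappa'$, with
\[\varphi=\chi_{L/8}(t)\big[\Phi(8x/L)-\Phi(2x/\ell)\big].\]
In the original variables, \eqref{eqn:YZsmall} reads $|Y_\varphi|\leq C/\kappa'$ and $Z_\varphi^2\leq C\kappa/\kappa'$. On $\mathcal G'$, we obtain
\[\frac cL\iint_{D_{L/16}}(r'^2+r^4)\leq CNa\Big(\frac\kappa{\kappa'}\Big)^{1/2}+\frac C\ell\int_{-L/8}^{L/8}\int_{|x|\leq\ell/2}(|\mathcal J|+r^2)+|M|+\sup|\mathcal R|,\]
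where $\E M^2\leq CNa\kappa/\kappa'$. By \eqref{eqn:riccati}, the pointwise bound in \eqref{eqn:small2} and the definition of $\mathcal G$, the double integral on the right is at most $C_{\kappa'}(1+e^{-\ell/2}aL)$. Its contribution vanishes as $L\to\infty$. We can therefore fix $\kappa'$ such that, for large $L$,
\[\iint_{D_{L/16}}(r'^2+r^4)\leq\varepsilon_1L\]
holds on $\mathcal G'$ outside an event of probability $\varepsilon$. As $p^2\leq3r'^2+3r^4+12\kappa'^2r^2$, this implies
\begin{align}\label{eqn:ui}
\int_F\int_{|x|\leq L/16}p^2\,\d x\,\d t\leq3\varepsilon_1L+C\kappa\kappa'^2|F|.
\end{align}

It remains to bound $|F|$. Given $\varepsilon_2>0$, let $A'=\max\{A,a/\varepsilon_2\}$, and take $\eta,h,\delta$ from Proposition~\ref{prop:sector} for the pair $(A',\varepsilon_2)$. We cover $[-L/16,L/16]$ by consecutive steps of length $h$. On $\mathcal G'$, the steps with $\int\|p\|^2\d t>A'h$ have total length at most $\varepsilon_2L$.

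On each step we apply \eqref{eqn:iton} with $X=[-L/8,L/8]$, stopping when $\int\|p\|^2\d t$ exceeds $A'h$. The right-hand side tends to zero as $L\to\infty$. By Markov's inequality, with probability $1-o(1)$, the remaining steps that violate \eqref{eqn:defect} also have total length at most $\varepsilon_2L$. Proposition~\ref{prop:sector} applies to all other steps, so that $|F|\leq3\varepsilon_2L$. We conclude by taking $\varepsilon_2$ small in \eqref{eqn:ui}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
We apply \eqref{eqn:ito} with $z=z_0$ and $\varphi=\chi_{L/16}(t)\chi_{L/16}(x)$. The Riccati equation \eqref{eqn:riccati} gives
\[\mathcal J=3p^2+4\zeta pr-4\zeta^2r^2-(2r^3-4\zeta r^2)',\qquad r^3=pr+2\zeta r^2-\tfrac12(r^2)'.\]
After integrating by parts, Lemma~\ref{lem:universal} shows that, on $\mathcal G'$,
\[\Big|\iint\big[(\varphi_t+\varphi''')r^2-\varphi'\mathcal J\big]\Big|\leq\frac CL\int_{-L/2}^{L/2}\big(\|p\|^2+\|r\|^2\big)\d t\leq Ca,\]
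with an absolute constant. Let
\[\Xi=\sigma^2\iint\varphi p^2|g|^2,\qquad M=-\sigma\Im\int\langle pZ_\varphi,\d W\rangle.\]
At times outside $F$ we have $\Im(\zeta g^2)\geq\frac12|g|^2$ on the support of $\varphi$. At all times, Lemma~\ref{lem:bounded} gives $|g|\leq C_A$. We take imaginary parts in \eqref{eqn:ito} and use \eqref{eqn:YZ} and Lemma~\ref{lem:badenergy}. On $\mathcal G'$, outside an event of probability $3\varepsilon$ and for large $L$, we obtain
\[\tfrac12\Xi\leq Ca+C_AN\varepsilon_1+M,\qquad\langle M\rangle\leq C(\Xi+Na).\]
Choose $\varepsilon_1$ such that $C_AN\varepsilon_1\leq1$, and apply \eqref{eqn:exp} with $\nu=c/N$ and $y=a$. Outside a further event of probability $e^{-ca/N}$, we then have $\Xi\leq Ca$.

In that case there is a time $|t|\leq L/32$ with
\[\int_{|x|\leq L/32}p^2|g|^2\,\d x\leq Ca/N\quad\text{and}\quad\|p\|^2\leq Ca.\]
By Lemma~\ref{lem:universal}, we have $|g|\geq\frac14$ outside a set of measure $Ca$. Applying the Cauchy-Schwarz inequality on this set and on its complement gives
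\[\|V(t)\|_{L^1(-L/32,L/32)}\leq C\sqrt{aL/N}+Ca.\]
The first term dominates for large $L$. The result follows, since $\varepsilon$ was arbitrary.
\end{proof}

\section{Nonexistence}\label{sec:main}
We now prove Theorem~\ref{thm:main}. By rescaling, we may take $\sigma=1$. Fix $T>0$, a compact interval $I_*\subset(0,T)$ of positive length and an integer $\ell\geq1$. Let $I$ be the middle third of $I_*$, and define
\[\Omega_*=\Big\{\tau\geq T,\ \inf_{t\in I_*}\|V(t)\|_{L^2(-\ell,\ell)}\geq1/\ell\Big\},\qquad\mu(R)=R^{-3}\B\big(I\times[-R,R]\big).\]
Throughout, $R$ is dyadic. We derive incompatible upper and lower bounds for $\mu(R)$ on $\Omega_*$.

Both bounds use the same selection argument. Given $R$ and $N$, a \textit{window} is a rectangle of duration $2N^2/R$ over $[-R,R]$. After a time shift and rescaling by $R/N$, it becomes the box $D_L$ with $L=R^2/N$, and the new noise strength satisfies $\sigma^2L=N$. An interval $I'$ of length $d\geq2N^2/R$ accommodates at least $dR/(4N^2)$ disjoint windows. If $\B(I'\times[-R,R])\leq\mu R^3$, at least half of them satisfy
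\begin{align}\label{eqn:window}
\B_L\leq aL\quad\text{with}\quad a=8\mu N^3/d.
\end{align}
Suppose that each window comes with an exceptional event of probability at most $\beta$. By Markov's inequality, fewer than a quarter of these events occur, except with probability $4\beta$. We can then select a window that satisfies \eqref{eqn:window} and is not exceptional.

\begin{lemma}\label{lem:upper}
On $\Omega_*$, we have $\mu(R)\to0$ in probability as $R\to\infty$.
\end{lemma}
\begin{proof}
Constants in this proof may depend on $I_*$ and $T$. Fix a large $N$. By \eqref{eqn:cubic}, we may use \eqref{eqn:window} in both outer thirds of $I_*$, with $a=8C_*N^3/|I|$. The second condition in $\mathcal G$ holds in every window once $R$ is large, because $\sup_t\|V(t)\|_{L^2(-1,1)}<\infty$ and the windows shrink in duration.

Outside an event of probability $8e^{-cN^2}+o(1)$, Proposition~\ref{prop:large} thus provides a time in each outer third at which
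\[\|V(t)\|_{L^1(-R/32,R/32)}\leq C\frac RN\sqrt{\frac{aL}N}\leq CN^{-1/2}R^2.\]
By \eqref{eqn:twotimes}, we obtain $\mu(R/64)\leq C(N^{-1/2}+R^{-1/4})$. Let $R\to\infty$ and then $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:lower}
For all large $N_0$, we have
\[\limsup_{R\to\infty}\P\big[\Omega_*\cap\{\mu(R)\leq N_0^{-60}\}\big]\leq CN_0^{-1/3}.\]
\end{lemma}
\begin{proof}
Take $\theta$ from Proposition~\ref{prop:small} with $k=1000$. Put
\[N_j=2^jN_0,\qquad R_j=(\theta/2)^jR,\qquad d_j=2^{-j-3}|I|.\]
Let $I_0=I$, and obtain $I_{j+1}$ by removing an interval of length $d_j$ from both ends of $I_j$. Let $j_*$ be the last index with $R_j\geq N_j^{244}$. Then $R_{j_*}\leq CN_{j_*}^{244}$, and both $j_*$ and $R_{j_*}$ tend to infinity with $R$. At a cost $o(1)$ in probability, we may assume that $\theta R_{j_*}\geq R_*$.

Suppose that $j\leq j_*$ and
\begin{align}\label{eqn:induction}
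\B\big(I_j\times[-R_j,R_j]\big)\leq N_j^{-60}R_j^3.
\end{align}
We use windows with parameters $(R_j,N_j)$ in the two intervals that form $I_j\setminus I_{j+1}$. For large $N_0$, the value of $a$ in \eqref{eqn:window} is $8N_j^{-57}/d_j\leq N_j^{-50}$, and $L\geq N_j^{50}$. Outside an event of probability $8N_j^{-1/3}$, Proposition~\ref{prop:small} provides a time in each of the two intervals with
\begin{align}\label{eqn:tiny}
\|V(t)\|^2_{L^2(-\theta R_j,\theta R_j)}\leq N_j^{-1000}R_j^3.
\end{align}
Applying \eqref{eqn:twotimes} at the scale $\theta R_j$ gives
\[\B\big(I_{j+1}\times[-R_{j+1},R_{j+1}]\big)\leq CC_*\big(N_j^{-500}+R_j^{-1/4}\big)R_{j+1}^3\leq N_{j+1}^{-60}R_{j+1}^3,\]
where we used $R_j^{-1/4}\leq N_j^{-61}$. This is \eqref{eqn:induction} for $j+1$.

The bound $\mu(R)\leq N_0^{-60}$ is \eqref{eqn:induction} for $j=0$. Outside an event of probability $CN_0^{-1/3}+o(1)$, it therefore implies \eqref{eqn:tiny} for $j=j_*$. The right-hand side of \eqref{eqn:tiny} is then at most $CN_{j_*}^{-268}$, which tends to zero. For large $R$, this is impossible on $\Omega_*$.
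\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $\P[\Omega_*]\leq CN_0^{-1/3}$ for all large $N_0$. Hence $\P[\Omega_*]=0$. Suppose that $\tau>0$ and $u(t)\neq0$ for some $t\in[0,\tau]$. By weak continuity, the outcome then lies in one of the events $\Omega_*$ for which $T$ and the endpoints of $I_*$ are rational. There are countably many such events.
\end{proof}

\section{The white noise limit}\label{sec:limit}
We deduce Theorem~\ref{thm:limit} by showing that bounded approximations would produce a solution to \eqref{eqn:skdv}. It is here that we need Theorem~\ref{thm:main} for random lifetimes and arbitrary probability spaces.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Suppose that the statement fails. Along a subsequence, there exist $A,\varepsilon>0$ such that $u_j$ stays in
\[\mathcal K=\{f:\|\omega f\|_{H^s}\leq A\}\]
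during $[0,T]$, with probability at least $\varepsilon$. In particular, $u_0\in\mathcal K$. The set $\mathcal K$ is compact in $L^2_{\mathrm{loc}}$. Let $\tau_j$ be the exit time of $u_j$ from $\mathcal K$, capped by $T$. Then $v_j=u_j(\cdot\wedge\tau_j)$ takes values in $\mathcal K$, and $\P[\tau_j=T]\geq\varepsilon$.

For $\varphi\in C_c^\infty$, the process
\[M_j^\varphi(t)=\langle v_j(t)-u_0,\varphi\rangle-\int_0^{t\wedge\tau_j}\big(\langle v_j,\varphi'''\rangle+\langle v_j^2,\varphi'\rangle\big)\d t'\]
is a martingale with quadratic variation $\sigma^2\int_0^{t\wedge\tau_j}\langle Q_j(v_j\varphi),v_j\varphi\rangle\,\d t'$. Both integrands are bounded uniformly in $j$. Kolmogorov's criterion shows that $\langle v_j,\varphi\rangle$ is tight in $C([0,T])$. Countably many of these functionals generate the topology of $\mathcal K$. A subsequence of $(v_j,\tau_j)$ therefore converges in law in $C([0,T];\mathcal K)\times[0,T]$. Its limit $(u,\tau)$ satisfies $u(0)=u_0$ and $\P[\tau=T]\geq\varepsilon$.

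The processes $M_j^\varphi$ are bounded continuous functionals of $(v_j,\tau_j)$. Also, $Q_j$ converges to the identity uniformly on the compact set $\varphi\mathcal K$. The limits $M^\varphi$ are thus martingales for the usual augmentation of the filtration generated by $(u(t),t\wedge\tau)$. Their covariations are
\[\langle M^\varphi,M^{\tilde\varphi}\rangle_t=\sigma^2\int_0^{t\wedge\tau}\langle u\varphi,u\tilde\varphi\rangle\,\d t'.\]
We apply the martingale representation theorem \cite[Theorem 8.2]{DZ} in a weighted Sobolev space of negative order. On an extension of the probability space, it gives a cylindrical Wiener process $W$ with $M^\varphi(t)=\sigma\int_0^{t\wedge\tau}\langle u\varphi,\d W\rangle$. Hence $(u,\tau)$ satisfies \textbf{S1}, which contradicts Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Technical proofs}\label{app}
This appendix proves the statements of Section~\ref{sec:setup}.

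\begin{proof}[Proof of Lemma~\ref{lem:small}]
We rescale to $\kappa=1$. The operator
\[(\partial_x-2\zeta)^{-1}f=-\int_x^\infty e^{-2\zeta(y-x)}f(y)\,\d y\]
maps both $H^{-1}$ and $L^1$ into $L^2$. For small $\delta_1$, the map $r\mapsto(\partial_x-2\zeta)^{-1}(p-r^2)$ is thus a contraction on a ball of radius $C[p]_1$ in $L^2$. Its fixed point solves \eqref{eqn:riccati} and vanishes for large $x$. Hence $\psi=\exp(-\zeta x-\int_x^\infty r)$. The inequality $|\int_x^yr|\leq\|r\|\sqrt{y-x}$ gives \eqref{eqn:small1} and the bound on $g$.

Integrating $(r\psi e^{-\zeta x})'=p\psi e^{-\zeta x}$ yields
\begin{align}\label{eqn:rformula}
r(x)=-\int_x^\infty p(y)e^{-\zeta(y-x)}\frac{\psi(y)}{\psi(x)}\,\d y.
\end{align}
This proves the pointwise bound in \eqref{eqn:small2}, and thereby $\|r\|+\|r\|_\infty\leq C\|p\|$. Finally, $\|r^2\|\leq\|r\|_\infty\|r\|\leq C\|p\|$, and \eqref{eqn:riccati} bounds $\|r'\|$.
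\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Write $p=p_0+p_1'$ with real $p_0,p_1$ of norm at most $A$. With $\tilde\psi=\psi'-p_1\psi$, we have
\[\psi'=p_1\psi+\tilde\psi,\qquad\tilde\psi'=(p_0-z-p_1^2)\psi-p_1\tilde\psi.\]
We claim that
\begin{align}\label{eqn:observe}
|\psi(x)|^2+|\tilde\psi(x)|^2\leq C\int_x^{x+1}|\psi|^2,
\end{align}
where $C$ depends only on bounds for $|z|$ and for $p_0,p_1$ in $L^2(x,x+1)$. Normalize the left-hand side to one. Gr\"onwall's inequality bounds $\psi$ and $\tilde\psi$ on $[x,x+1]$, and hence bounds $\psi'$ in $L^2$. The maximum $s$ of $|\psi|$ on this interval therefore satisfies $s^4\leq C\int_x^{x+1}|\psi|^2$. The second equation gives $\tilde\psi(y)=\tilde\psi(x)\exp(-\int_x^yp_1)+O(s)$. Integrating the first equation then gives $|\tilde\psi(x)|\leq Cs$. Thus $s\geq c$, which proves \eqref{eqn:observe}.

The bound $n\leq C$ is immediate. Writing $E=\int_x^\infty|\psi|^2$, we also have $\eta E=\Im(\tilde\psi\bar\psi)\leq C|\psi|\sqrt E$. This gives $n\geq c\eta^2$ and $|m-p_1|\leq C/\eta$. The latter bound holds equally for the logarithmic derivative of the solution that decays at $-\infty$. The difference of the two logarithmic derivatives is $1/g$, so that $|g|\geq c\eta$. Finally,
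\[|\Psi(x,y)|=\frac{n(y)}{n(x)}\exp\Big(-2\int_x^yn\Big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:universal}]
Let $\varrho=p^2*e^{-c|\cdot|}$, with $c=\Re\zeta$. On $(x,\infty)$ we have
\[\psi/\psi(x)=f-(H_x-z)^{-1}(pf),\]
where $f(y)=e^{-\zeta(y-x)}$ and $H_x$ is the Dirichlet realization of $-\partial_y^2+p$. The resolvent has norm at most $1/\eta=2$. We insert this formula into \eqref{eqn:rformula}, and likewise expand $g$ by applying the resolvent identity twice. This gives
\[|r|+\big|g-\tfrac1{2\zeta}\big|\leq C(\sqrt\varrho+\varrho).\]
As $\int\varrho\leq C\|p\|^2$, the statement on $g$ follows. So does the bound for $r$ on $\{\varrho\leq1\}$.

For a small absolute constant $\varepsilon$, partition $\R$ into consecutive intervals $X_i$ with
\[|X_i|^3(1+P_i)=\varepsilon,\qquad P_i=\int_{X_i}p^2.\]
At most $C\|p\|^2$ of them meet $\{\varrho>1\}$. Indeed, each such interval either has $P_i\geq1$, or has length at least $c$ and satisfies $\varrho\geq c$ throughout. It therefore suffices to prove
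\begin{align}\label{eqn:mlocal}
\int_{X_i}|m|^2\leq C(1+P_i+P_{i+1}).
\end{align}
Let $x\in X_i$ and $\ell=\min\{|X_i|,|X_{i+1}|\}$. We rescale $(x,x+\ell)$ to unit length and apply \eqref{eqn:observe} with $p_1=0$. This yields $|\psi'(x)|^2\leq C\ell^{-3}\int_x^\infty|\psi|^2$, that is, $|m|^2\leq C\ell^{-3}\gamma$.

It remains to bound $\int_{X_i}\gamma$, which is the increment of $\arg\psi$. For small $\varepsilon$, there is a solution $\psi_0$ on $X_i$ with $|\psi_0-1|\leq\frac14$. We then have $\psi/\psi_0=c_1+c_2\int\psi_0^{-2}$, where $\Re\psi_0^{-2}>0$. This curve is constant or, after a rotation, has monotone real part. Its argument thus changes by at most $2\pi$. This proves \eqref{eqn:mlocal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ito}]
We first derive exact formulas for a Dirichlet problem, which involves $V$ only where $\vartheta=1$. We then compare this problem with the one on the line. As in \cite{HZ}, we justify It\^o's formula by mollifying the solution.

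\textit{Step 1: the Dirichlet problem.} Let $b$ lie to the right of $X$, at a distance between $d/3$ and $2d/3$. Let $\psi_b$ be the solution with $\psi_b(b)=0$ and $\psi_b'(b)=-1$. Define $m_b,\Psi_b,G_b$ and $n_b=\eta/(2\Im m_b)$ accordingly. We have $\psi_b(x)=\psi(x)G(x,b)/\psi(b)$. For $x<y<b$, this gives
\begin{align*}
m_b(x)&=m(x)-\frac{\Psi(x,b)}{G(x,b)},&\psi_b(x)^{-2}&=\frac{\Psi(x,b)}{G(x,b)^2},\\
\Psi_b(x,y)&=\Psi(x,y)\frac{G(y,b)^2}{G(x,b)^2},&G_b(x,y)&=G(x,y)\frac{G(y,b)}{G(x,b)}.
\end{align*}
By Lemmas~\ref{lem:small} and~\ref{lem:bounded}, we have $G(y,b)=g(b)+O(e^{-c(b-y)})$ and $|g(b)|\geq c$. Extend $\Psi_b$ by zero for $y>b$. For $x\in X$, $y>x$ and large $d$, we obtain
\begin{align}\label{eqn:compare}
|m_b-m|+|\psi_b|^{-2}\leq Ce^{-cd},\qquad|\Psi_b-\Psi|+|\Psi_bG_b-\Psi G|\leq Ce^{-cd}e^{-c(y-x)}.
\end{align}
These bounds also hold for mollifications of $p$, since these satisfy (a) or (b) as well.

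\textit{Step 2: derivatives.} Differentiating \eqref{eqn:riccati} with respect to the potential gives
\[Dm_b(x)[f]=-\int_x^b\Psi_b(x,y)f(y)\,\d y,\qquad D^2m_b(x)[f,f]=2\int_x^b\Psi_b(x,y)\big(Dm_b(y)[f]\big)^2\d y.\]
For a Dirac mass at $y\in(x,b)$, the second expression equals $2\Psi_b(x,y)G_b(x,y)$. If $p$ is smooth, the function $H=\big((2p+4z)m_b-p'\big)'$ satisfies $H'+2m_bH=-p'''+6pp'$. We multiply by $\psi_b^2$ and integrate up to $b$, where $\psi_b^2H$ tends to $-(2p(b)+4z)$. This gives
\begin{align}\label{eqn:lax}
Dm_b[-p'''+6pp']=\big((2p+4z)m_b-p'\big)'+(2p(b)+4z)\psi_b^{-2}.
\end{align}

\textit{Step 3: mollification.} Let $V_\varepsilon$ be a spatial mollification of $V$. On bounded intervals, it is a continuous semimartingale in every Sobolev space. Its drift is $-V_\varepsilon'''+6V_\varepsilon V_\varepsilon'+E_\varepsilon'$, where $E_\varepsilon=3\big((V^2)_\varepsilon-V_\varepsilon^2\big)$. We apply It\^o's formula to $m_b$ evaluated at $V_\varepsilon$, test in $x$, and average over $b$.

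Along each path, $V_\varepsilon(t)\to V(t)$ in $L^2_{\mathrm{loc}}$, boundedly in $t$. Hence $\psi_b$ converges boundedly in $C^1$, and $E_\varepsilon\to0$ in $L^1_{t,x}$ on bounded sets. The contribution
\[Dm_b(x)[E_\varepsilon']=E_\varepsilon(x)+\int_x^bE_\varepsilon(y)\,\partial_y\Psi_b(x,y)\,\d y\]
therefore vanishes in the limit. The boundary term in \eqref{eqn:lax} converges thanks to the average over $b$. The other terms converge by dominated convergence, the stochastic integral in probability. After averaging over $b$, we thus have, in distributions on $X$,
\begin{align}
\d m_b={}&\Big[\big((2p+4z)m_b-p'\big)'+(2p(b)+4z)\psi_b^{-2}+\sigma^2\int_x^bp^2\Psi_bG_b\,\d y\Big]\d t\nonumber\\
&-\sigma\big\langle p\,1_{(x,b)}\Psi_b(x,\cdot),\d W_t\big\rangle.\label{eqn:dm}
\end{align}

\textit{Step 4: the density $r^2$.} By \eqref{eqn:compare}, we may drop the index $b$ and the boundary term in \eqref{eqn:dm}. The resulting remainder satisfies $\E\sup|\mathcal R|\leq Cd^Ce^{-cd}$, which has the required form. Now \eqref{eqn:riccati} gives
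\[\int\varphi r^2\,\d x=\langle\varphi,p\rangle+\langle2\zeta\varphi+\varphi',r\rangle,\]
which is affine in $p$ and $m$. We combine \eqref{eqn:V} and \eqref{eqn:dm}. The It\^o correction is $\sigma^2\int p^2Y_\varphi$, and the noise kernel is
\[\varphi(y)-\int_{-\infty}^y(2\zeta\varphi+\varphi')(x)\Psi(x,y)\,\d x=Z_\varphi(y).\]
To identify the remaining drift, note that smooth potentials satisfy
\[\big((2p+4z)m-p'\big)'=-r'''+6(r^2-2\zeta r)r'.\]
Multiplying the right-hand side by $2r$ gives $-(r^2)'''+\mathcal J'$. The tested form of the resulting identity extends to $p\in L^2$, since $r\in H^1_{\mathrm{loc}}$ depends continuously on $p$. This proves \eqref{eqn:ito}.

\textit{Step 5: the density $n$.} Let $m=\beta+i\gamma$ be any solution to \eqref{eqn:riccati} with smooth $p$ and $\gamma>0$. Then
\[\beta'=p-\lambda-\beta^2+\gamma^2,\qquad n'/n=-\gamma'/\gamma=2(n+\beta).\]
Substituting these relations, one verifies
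\begin{align*}
-\frac n\gamma\Im\big((2p+4z)m-p'\big)'&=\big(n(8\lambda+4|m|^2-2p)\big)',\\
n|m|^2&=\tfrac12n''-\tfrac32(n^2)'+2n^3+n(\lambda-p).
\end{align*}
The first line thus equals $\partial_x\mathcal N$. We now repeat Step 3 for $n_b$. By Lemma~\ref{lem:bounded} and \eqref{eqn:compare}, $\Im m_b$ is bounded above and below on $X$. The commutator term therefore vanishes as before. Replacing $n_b$ by $n$ and dropping the boundary term costs $Ce^{-cd}$ in $H^{-3}(X)$. The It\^o corrections are bounded pointwise by $C\sigma^2p^2*e^{-c|\cdot|}$, and the kernel of the martingale by $C\sigma|p(y)|e^{-c|x-y|}$. Doob's inequality in $L^2(X)$ now yields \eqref{eqn:iton}.
\end{proof}

\end{document}
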